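\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rg}[1]{\langle #1\rangle}
\newcommand{\V}[1]{v_{\rm #1}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\bb}{bb}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Rt}{Right}
\DeclareMathOperator{\In}{In}
\newcommand{\AAR}{\textsc{AreaAnchoredRectangles}}
\newcommand{\ABB}{\textsc{AreaBoundingBox}}
\newcommand{\AABB}{\textsc{AreaAnchoredBoundingBox}}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Shapley values in the plane: breaking the $n^{3/2}$ barrier}
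\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coalitional games whose players are $n$ points in the plane and where a coalition is worth the area of its axis-parallel bounding box, or the area of the union of its rectangles anchored at the origin. Cabello and Chan computed the Shapley values of these games in $O(n^{3/2}\log n)$ time.

We give a deterministic algorithm that computes all the values exactly in $O(n^{3/2-\delta})$ time, in the same real-RAM model, where $\delta>0$ is a very small absolute constant. The bound also holds for the depth distribution of $n$ rectangles. The algorithm writes Hankel matrices as a sparse matrix plus a matrix of polynomially smaller rank, and it handles both summands with rectangular matrix multiplication.

We also show that all the Shapley values can be computed with relative error $\eps$ in $O(n\log^2 n\log(n/\eps))$ time.
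\end{abstract}

\section{Introduction}

How much of the area of a bounding box is due to each of the points that it encloses? Cooperative game theory has a standard answer: reveal the points in a random order, and charge each point with the expected growth of the box at the moment it appears. This charge is the Shapley value of the point. Cabello and Chan~\cite{CC} introduced the problem of computing such values for several planar shapes. For axis-parallel shapes they improved the natural quadratic algorithm to $O(n^{3/2}\log n)$ time. The goal of this paper is to show that the exponent $3/2$ is not optimal.

\paragraph{Coalitional games in the plane.}
A \DEF{coalitional game} consists of a finite set $P$ of players and a \DEF{characteristic function} $v\colon 2^P\to\RR$ with $v(\emptyset)=0$. Here $P$ is a set of $n$ points in the plane. Let $o$ be the origin, let $\bb(Q)$ be the smallest axis-parallel box containing $Q$, and set $R_p=\bb(\{o,p\})$. We consider the three \emph{axis-parallel games} of~\cite{CC}, given for nonempty $Q\subseteq P$ as follows.
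\begin{description}
\item[\AAR{} game:] $\V{ar}(Q)=\area\bigl(\bigcup_{p\in Q}R_p\bigr)$.
\item[\ABB{} game:] $\V{bb}(Q)=\area(\bb(Q))$.
\item[\AABB{} game:] $\V{abb}(Q)=\area(\bb(Q\cup\{o\}))$.
\end{description}

\paragraph{Overview of our contribution.}
Our main result is that, for some absolute constant $\delta>0$, the Shapley values of each of the three games can be computed exactly in $O(n^{3/2-\delta})$ time (Theorems~\ref{thm:ar} and~\ref{thm:bb}). The constant $\delta$ that comes out of the proof is extremely small, and we do not estimate it. The same algorithm computes the \emph{depth distribution} of $n$ axis-parallel rectangles, that is, the area covered by exactly $k$ of them for every $k\ge1$ (Theorem~\ref{thm:depth}).

The exponent $3/2$ has a simple origin. The axis-parallel lines through the points form a grid, which can be cut into $O(n)$ empty blocks with $O(\sqrt n)$ rows and columns each. As shown in~\cite{CC}, each such block can be handled with convolutions. To be faster we must avoid even writing down the inputs of all these convolutions.

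We use blocks that are $K$ times wider and taller, where $K$ is a small power of $n$, and we let each contain $K^2$ points. Polynomial interpolation turns them into $O(n^{3/2}/K^3)$ subproblems of size $O(K^2)$, so the task is to spend polynomially less than $K^3$ time on each. A subproblem asks for a bilinear form whose matrix is the entrywise product of two factors. One factor describes the points inside a block, and the other comes from a Hankel matrix. Each factor occurs in many subproblems, which suggests fast matrix multiplication, but a given pair of factors need not occur twice. To separate the factors we split Hankel matrices into a sparse part and a low-rank part. For the sparse part we batch the subproblems that share the points, and for the low-rank part we batch those that share the Hankel matrix. The splitting has to save a polynomial factor in the rank. We obtain it by amplifying a theorem of Dvir and Liu~\cite{DL}, where the saving is subpolynomial.

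Our second result is that the values of all three games can be computed with relative error $\eps$ in $O(n\log^2 n\log(n/\eps))$ time (Theorem~\ref{thm:approx}). This is near-linear even when $\eps$ is polynomially small. The algorithm is elementary.

\paragraph{Related work.}
The conference and journal versions of~\cite{CC} also have exponent $3/2$, and we know of no later improvement. Cabello and Chan obtain near-linear time when the points form a monotone chain. They also treat the convex hull and the smallest enclosing disk, which we do not consider. From their work we take the decomposition of a game into one game per cell and the use of convolutions within blocks. Tan~\cite{Tan} computes Shapley values for the mean width in three dimensions.

Barbay, P\'erez-Lantero and Rojas-Ledesma~\cite{BPR} introduced the depth distribution and computed it in the plane in $O(n^{3/2}\log n)$ time. They also reduced the product of two $m\times m$ matrices to an instance with $O(m^2)$ rectangles. Thus, for that problem, any exponent below $3/2$ entails subcubic matrix multiplication.

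Decompositions into a low-rank and a sparse matrix are the subject of matrix rigidity~\cite{Valiant}. Alman and Williams~\cite{AW} found such decompositions for Walsh--Hadamard matrices, and Dvir and Liu~\cite{DL} found them for Fourier and Toeplitz matrices. Our amplification expands a Kronecker power and sorts the terms by their number of low-rank factors. This kind of argument is known from Alman~\cite{Alman} and Kivva~\cite{Kivva}. Malykhin~\cite{Malykhin} uses it to approximate Fourier and circulant matrices of order $N$, in an $\ell_1$ sense, by matrices of rank $N^{1-\Omega(1)}$. Rectangular matrix multiplication is also behind the recent algorithms for 3SUM and shortest paths~\cite{AVW}; we do not use those results.

The approximation algorithm rests on Owen's integral formula for Shapley values~\cite{Owen}. Quadrature has been applied to this formula for other games; see for example Mohammadi et al.~\cite{Quadra}. The tree that we use for the integrand is of the kind used for the expected volume of probabilistic boxes~\cite{YFHS}.

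\paragraph{Assumptions.}
As in~\cite{CC}, the model is the unit-cost real RAM, and we make no claims about bit complexity. Real numbers are only added, subtracted, multiplied, divided and compared; rounding is applied only to indices of $O(\log n)$ bits. All algorithms are deterministic. General position is not needed.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the algebraic tools, including the decomposition of Hankel matrices. The main algorithm is in Section~\ref{sec:ar}, and Section~\ref{sec:bb} applies it to bounding boxes. Section~\ref{sec:approx} contains the approximation algorithm. We close with open questions in Section~\ref{sec:conclusions}.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\rg n=\{0,\dots,n-1\}$. The indicator of a condition is $\one[\cdot]$, and $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.

\paragraph{Geometry.}
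Boxes are bounded and axis-parallel. A point $q\in\RR^2$ is \DEF{generic} if it shares no coordinate with a point of $P\cup\{o\}$. The other points have measure zero and are ignored in integrals. For generic $q$, let $\mathrm N(q)$, $\mathrm S(q)$, $\mathrm E(q)$ and $\mathrm W(q)$ be the sets of points of $P$ above, below, to the right and to the left of $q$. These are the \emph{halfplane sets} of $q$. Its \emph{quadrant sets} are $\NE(q)=\mathrm N(q)\cap\mathrm E(q)$ and the analogous $\NW(q)$, $\SE(q)$ and $\SW(q)$.

\subsection{Shapley values}

Order $P$ uniformly at random and let $Q_p$ be the set of players that precede $p$. The \DEF{Shapley value} of $p$ is
\[
\phi(p,v)~=~\EE\bigl[v(Q_p\cup\{p\})-v(Q_p)\bigr].
\]
It is linear in $v$. For $A\subseteq P$, consider the game $u_A(Q)=\one[Q\cap A\ne\emptyset]$. Only the first player from $A$ changes its value, and therefore
\begin{equation}\label{eq:hit}
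\phi(p,u_A)=1/|A|\ \text{ for } p\in A,\qquad \phi(p,u_A)=0\ \text{ for } p\notin A.
\end{equation}

\subsection{Algebraic computations}

A \DEF{program} is a sequence of additions, subtractions and multiplications applied to variables, constants and earlier results. In this section and in Sections~\ref{sec:patterns} and~\ref{sec:general}, to \emph{compute} a polynomial expression within some time means to construct a program for it within that time. The construction may branch on combinatorial data and may divide constants, but it never inspects the values of the variables. This convention lets us use the following theorem.

\begin{lemma}[Baur and Strassen~\cite{BS}]\label{le:BS}
From a program of length $T$ for a polynomial we can obtain, in $O(T)$ time, a program for all its first partial derivatives.
\end{lemma}

We use the standard fact that a univariate polynomial of degree $O(s)$ can be evaluated at $O(s)$ fixed points by a program of length $s\log^{O(1)}s$; see~\cite[Chapter 10]{GG}.

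Let $\omega(1,1,k)$ be the exponent for multiplying an $s\times s$ matrix by an $s\times s^k$ matrix. Lotti and Romani~\cite{LR} showed that $\omega(1,1,k)-k\to1$ as $k\to\infty$; see also~\cite{HP}. Thus, for each $\theta>0$ there is an integer $k$ such that this product can be computed in $O(s^{k+1+\theta})$ time, by recursion on a fixed bilinear identity. We need the following consequence. A \DEF{request} asks for the product of a matrix and a vector, and its \DEF{size} is the number of rows plus the number of columns of the matrix.

\begin{lemma}\label{le:requests}
For each $\theta>0$ there is a constant $C$ with the following property. A list of requests of total size $T$, whose matrices come from a collection of $N$ matrices with at most $s$ rows and $s$ columns each, can be answered in $O(Ts^\theta+Ns^C)$ time.
\end{lemma}
\begin{proof}
Take $k$ as above and bucket the requests by their matrix. Consider a matrix with $t$ requests and pad it with zeros to a square matrix, say of order $s'\le s$. Each of its requests has size at least $s'$. We multiply the matrix by $(s')^k$ vectors at a time, which takes
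\[
O\bigl((t/(s')^k+1)\cdot(s')^{k+1+\theta}\bigr)~=~O(ts'\cdot s^\theta+s^{k+1+\theta})
\]
time. Now sum over the matrices.
\end{proof}

\subsection{Hankel matrices}

A \DEF{Hankel matrix} of order $K$ has the form $M=(F(a+b))_{a,b\in\rg K}$. The Fourier matrix of order $N$ is $(\zeta^{ab})_{a,b\in\rg N}$, where $\zeta=e^{2\pi i/N}$. A matrix, or a set of positions in a matrix, is \DEF{$s$-sparse} if it has at most $s$ nonzero entries, or positions, in each row and in each column.

\begin{lemma}[Dvir and Liu~\cite{DL}]\label{le:DL}
There are constants $c_1,c_2>0$ such that, for each $\beta>0$ and each sufficiently large $N$, the Fourier matrix of order $N$ is the sum of an $N^\beta$-sparse complex matrix and a matrix of rank at most $N/\exp(\beta^{c_1}(\log N)^{c_2})$.
\end{lemma}

We apply this to a single matrix of constant order and then take Kronecker powers. Carries are no obstacle, because $a+b$ is determined by the digit-by-digit sums of $a$ and $b$.

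\begin{lemma}\label{le:hankel}
For each $\gamma\in(0,1)$ there is $\lambda=\lambda(\gamma)\in(0,1/2]$ with the following property. For each $K$ there is an $O(K^\gamma)$-sparse set $\Sp\subseteq\rg K^2$ such that every Hankel matrix $M$ of order $K$ can be written as
\[
M~=~\Phi^{T}\Psi+E,
\]
where $\Phi$ and $\Psi$ have $O(K^{1-\lambda})$ rows and $E$ vanishes outside $\Sp$. The set $\Sp$ and the matrices $\Phi,\Psi,E$ can be computed in $K^{O(1)}$ time.
\end{lemma}
\begin{proof}
Set $\beta=\gamma/6$. By Lemma~\ref{le:DL}, used with $\beta/2$, there is a constant $q$ with $q^\beta\ge4$ such that the Fourier matrix of order $2q$ is the sum of a $q^\beta$-sparse matrix and a matrix of rank at most $q/4^{1/\beta}$. Keeping only the first $q$ columns, we get a decomposition of $2q\times q$ matrices
\[
V=V_0+V_1,\qquad V(y,a)=\zeta^{ya},\quad \zeta=e^{\pi i/q},
\]
where $V_0$ is $q^\beta$-sparse and $V_1$ has rank at most $q/4^{1/\beta}$.

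Let $M=(F(a+b))$ and extend $F$ by zeros. Increasing $K$ by a factor of at most $q$, we may assume that $K=q^d$. Identify each $a\in\rg K$ with its vector $(a_0,\dots,a_{d-1})$ of digits in base $q$. For $z\in\rg{2q}^d$ define $G(z)=F(\sum_i z_iq^i)$, and take the Fourier expansion $G(z)=\sum_{y\in\rg{2q}^d}\widehat G(y)\zeta^{y\cdot z}$. Since $a_i+b_i\in\rg{2q}$ for every $i$, we have
\[
F(a+b)~=~G(a_0+b_0,\dots,a_{d-1}+b_{d-1})~=~\sum_y\zeta^{y\cdot a}\,\widehat G(y)\,\zeta^{y\cdot b}.
\]
That is, $M=U^TDU$, where $U=V^{\otimes d}$ and $D$ is the diagonal matrix with entries $\widehat G(y)$. Only $D$ depends on $M$, and it does so linearly.

Expand $U=(V_0+V_1)^{\otimes d}$ into $2^d$ terms. Let $U_1$ be the sum of the terms with at least $\beta d$ factors $V_1$, and let $U_0$ be the sum of the others. Ranks and sparsities multiply under Kronecker products. Since $V_0$ has rank at most $q$, the rank of $U_1$ is at most
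\[
2^d\cdot q^d\cdot(4^{-1/\beta})^{\beta d}~=~K/2^d~=~K^{1-\lambda},\qquad\text{where }\lambda=1/\log_2q\le1/2.
\]
Since $V_1$ is $2q$-sparse, the sparsity of $U_0$ is at most
\[
2^d\cdot(q^\beta)^d\cdot(2q)^{\beta d}~\le~4^dK^{2\beta}~\le~K^{3\beta}.
\]

As in the diagonalization argument of~\cite{DL}, we now write
\[
M~=~U_1^TDU+U_0^TDU_1+U_0^TDU_0 .
\]
Factor the constant matrix $U_1$ as $XY$, where $Y$ has at most $K^{1-\lambda}$ rows, and take
\[
\Phi=\begin{pmatrix}Y\\X^TDU_0\end{pmatrix},\qquad
\Psi=\begin{pmatrix}X^TDU\\Y\end{pmatrix},\qquad
E=U_0^TDU_0 .
\]
Let $\Sp$ consist of the pairs $(a,b)$ such that some row of $U_0$ is nonzero in both columns $a$ and $b$. Then $\Sp$ is $K^{6\beta}$-sparse and $E$ vanishes outside $\Sp$. All matrices involved have at most $2K^2$ rows and columns, which gives the running time.
\end{proof}

\noindent\textbf{Remark.}
Our algorithm has finitely many complex constants built in: the entries of $V_0$ and $V_1$ for two values of $\gamma$, and the coefficients of the bilinear identity behind Lemma~\ref{le:requests}. They can be avoided. They only have to satisfy polynomial equations with algebraic coefficients, so by the Nullstellensatz they can be chosen in one number field $\mathbb F$. We can then run the programs in the algebra $\mathbb F\otimes_{\mathbb Q}\RR$, where each operation takes $O(1)$ real operations with rational constants.

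\section{Union of anchored rectangles}
\label{sec:ar}

In this section we express the Shapley values of the \AAR{} game as the partial derivatives of one polynomial, and we construct a short program for that polynomial.

\subsection{Notation for grids and blocks}

A \DEF{grid} has cells $(i,j)\in[n_1]\times[n_2]$, where $i$ is the column and $j$ is the row, and a set of points. Each point $p$ has a position $(i_p,j_p)\in[n_1]\times[n_2]$; we picture it at the top right corner of that cell. We set
\[
\NE(i,j)~=~\{p\mid i_p\ge i,~j_p\ge j\}.
\]
A \DEF{block} is a product $B=I\times J$ of an interval of columns and an interval of rows. A point $p$ is \DEF{interior} to $B$ if $\min I\le i_p<\max I$ and $\min J\le j_p<\max J$. For each $(i,j)\in B$ we have the disjoint union
\begin{equation}\label{eq:split}
\NE(i,j)~=~\Up_B(i)\sqcup\Rt_B(j)\sqcup\In_B(i,j),
\end{equation}
where
\begin{align*}
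\Up_B(i)~&=~\{p\mid i_p\ge i,~j_p\ge\max J\},\\
\Rt_B(j)~&=~\{p\mid i_p\ge\max I,~j\le j_p<\max J\},\\
\In_B(i,j)~&=~\{p\in\NE(i,j)\mid p\text{ is interior to }B\}.
\end{align*}
To \emph{cut $I$ at $p$} means to split it between columns $i_p$ and $i_p+1$, and similarly for $J$. If we cut $I$ and $J$ at all the interior points, then $\In_B(i,j)$ depends only on the parts that contain $i$ and $j$.

\begin{lemma}\label{le:partition}
Let $s$ and $t$ be positive integers. A grid with $k$ points can be partitioned into at most $\lceil n_1/s\rceil\lceil n_2/s\rceil+k/t$ blocks, each with at most $s$ columns, $s$ rows and $t$ interior points. The time needed is linear in this bound, plus $O(k\log k)$.
\end{lemma}
\begin{proof}
Start with a regular tiling by blocks with at most $s$ columns and $s$ rows. Each point is interior to at most one tile. In each tile, sort the interior points by column and cut the interval of columns at every $t$-th point. This makes at most $k/t$ cuts overall. The interior points of a resulting block form a run in the sorted order that avoids the selected points, so there are fewer than $t$ of them.
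\end{proof}

\subsection{Interpreting Shapley values as derivatives}

A grid is \DEF{standard} if it has $n$ columns, $n$ rows and $n$ points, one in each column and one in each row. Suppose that each point has a sign $s_p\in\{-1,1\}$, and let $d(i,j)=\sum_{p\in\NE(i,j)}s_p$ be the \DEF{depth} of the cell $(i,j)$. (Negative signs are needed only for Theorem~\ref{thm:depth}.) We define the polynomial
\[
Z~=~\sum_{i,j\in[n]}w_i\,h_j\,f_{d(i,j)}\prod_{p\in\NE(i,j)}\mu_p
\]
in the variables $w_1,\dots,w_n$, $h_1,\dots,h_n$, $f_{-n},\dots,f_n$ and $\mu_p$.

Sorting $P$ by each coordinate, with ties broken arbitrarily, gives a standard grid in which $i_p$ and $j_p$ are the ranks of $p$. We call it the grid of $P$. For a box $\Gamma$ and a function $f\colon\{0,\dots,n\}\to\RR$, the \DEF{quadrant sums} are the $n+1$ numbers
\[
\sigma(\Gamma,f)=\int_\Gamma f(|\NE(q)|)\,dq,\qquad
\sigma_p(\Gamma,f)=\int_\Gamma\one[p\in\NE(q)]\,f(|\NE(q)|)\,dq\quad(p\in P).
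\]

\begin{lemma}\label{le:derivatives}
Given a program of length $T$ for the polynomial $Z$ of the grid of $P$, with all signs positive, we can find all the quadrant sums for $\Gamma$ and $f$ in $O(T+n)$ time. It is enough that the program be correct after the substitution $f_k=f(k)$.
\end{lemma}
\begin{proof}
Let $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$ be the coordinates of the points, and set $x_0=y_0=-\infty$. For $q\in(x_{i-1},x_i)\times(y_{j-1},y_j)$ we have $\NE(q)=\NE(i,j)$. Let $w_i$ be the length of the part of $(x_{i-1},x_i)$ within the $x$-range of $\Gamma$, and define $h_j$ analogously. The part of $\Gamma$ in the cell $(i,j)$ then has area $w_ih_j$, and $\NE(q)$ is empty outside the cells. Evaluating at these values, with $f_k=f(k)$ and all $\mu_p=1$, we get
\[
\sigma_p(\Gamma,f)=\frac{\partial Z}{\partial\mu_p},\qquad
\sigma(\Gamma,f)=Z+f(0)\Bigl(\area(\Gamma)-\sum_iw_i\cdot\sum_jh_j\Bigr).
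\]
Lemma~\ref{le:BS} gives all the derivatives at once.
\end{proof}

Fix a box that contains $P\cup\{o\}$ in its interior. The coordinate axes split it into four \DEF{base boxes}. Let $\Gamma$ be the one in the positive quadrant. A generic $q\in\Gamma$ lies in $\bigcup_{p\in Q}R_p$ exactly when $Q$ meets $\NE(q)$. Hence $\Gamma$ contributes $\int_\Gamma u_{\NE(q)}\,dq$ to $\V{ar}$, which is a finite linear combination of games. By~\eqref{eq:hit}, its contribution to $\phi(p,\V{ar})$ is
\begin{equation}\label{eq:ar}
\sigma_p(\Gamma,f^*),\qquad\text{where } f^*(0)=0\text{ and }f^*(k)=1/k\text{ for }k\ge1.
\end{equation}
This is the cell formula of Cabello and Chan~\cite{CC}. The other base boxes are handled by reflection.

\subsection{Handling small patterns}
\label{sec:patterns}

We now solve the subproblems into which $Z$ will be broken. Let $K$ be a positive integer. A \DEF{pattern} consists of
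\begin{itemize}
\item a grid with $n_1,n_2\le2K^2$ and at most $K^2$ points, each with a weight $\nu_p$;
\item labels $a\colon[n_1]\to\rg{2K^2}$ and $b\colon[n_2]\to\rg{2K^2}$, such that the labels of consecutive columns, and those of consecutive rows, differ by at most $1$.
\end{itemize}
We denote the cells of a pattern by $(x,y)$ and set $g(x,y)=\prod_{p\in\NE(x,y)}\nu_p$. A \DEF{kernel} is a sequence $F(0),\dots,F(4K^2-1)$. A \DEF{query} names a pattern and a kernel and provides vectors $(W_x)_{x\in[n_1]}$ and $(H_y)_{y\in[n_2]}$. Its answer is
\[
\sum_{x,y}W_x\,H_y\,g(x,y)\,F\bigl(a(x)+b(y)\bigr).
\]
The weights and the entries of $F$, $W$ and $H$ are treated as variables. Throughout this subsection we have a batch of $T$ queries that refer to $N$ patterns and kernels in total. We allow $K^{O(1)}$ time for preprocessing each pattern and each kernel, but not each pair.

Fix the constants
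\[
\lambda_1=\lambda(1/2),\qquad\gamma=\lambda_1/2,\qquad\lambda_0=\lambda(\gamma)
\]
using Lemma~\ref{le:hankel}. Write the labels as $a(x)=a_1(x)K+a_0(x)$ and $b(y)=b_1(y)K+b_0(y)$, with $a_0(x),b_0(y)\in\rg K$ and $a_1(x),b_1(y)\in\rg{2K}$. For each kernel $F$ and each $c\in\rg{4K-1}$ we apply Lemma~\ref{le:hankel}, with parameter $\gamma$, to get
\[
\bigl(F(cK+\alpha+\beta)\bigr)_{\alpha,\beta\in\rg K}~=~\Phi_c^T\Psi_c+E_c .
\]
Here $\Phi_c$ and $\Psi_c$ have $\rho=O(K^{1-\lambda_0})$ rows, and all the matrices $E_c$ vanish outside the same $O(K^\gamma)$-sparse set $\Sp_0$. With the shorthand $c(x,y)=a_1(x)+b_1(y)$, the answer to a query is the sum of its \DEF{sparse part}
\[
\sum_{x,y}W_xH_y\,g(x,y)\cdot E_{c(x,y)}\bigl(a_0(x),b_0(y)\bigr)
\]
and its \DEF{low-rank part}
\[
\sum_{x,y}W_xH_y\,g(x,y)\cdot\bigl(\Phi_{c(x,y)}^T\Psi_{c(x,y)}\bigr)\bigl(a_0(x),b_0(y)\bigr).
\]

For the sparse part we make requests whose matrices depend only on the pattern.

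\begin{lemma}\label{le:sparse}
For each fixed $\theta>0$, the sparse parts of all the queries can be computed in $O(TK^{3-\lambda_1/2+\theta})+NK^{O(1)}$ time.
\end{lemma}
\begin{proof}
Group the pairs $(x,y)$ by $(\alpha,\beta)=(a_0(x),b_0(y))$. Only the groups with $(\alpha,\beta)\in\Sp_0$ contribute. For each kernel and each such $(\alpha,\beta)$, the matrix
\[
M_{\alpha,\beta}~=~\bigl(E_{\alpha'+\beta'}(\alpha,\beta)\bigr)_{\alpha',\beta'\in\rg{2K}}
\]
is again a Hankel matrix. During preprocessing we apply Lemma~\ref{le:hankel} to it, now with parameter $1/2$. This writes $M_{\alpha,\beta}$ as a sum of matrices $\xi\chi^T$, for vectors $\xi$ and $\chi$, of two kinds. There are $O(K^{1-\lambda_1})$ \emph{dense} terms, and there is one \emph{single-entry} term for each position $(\alpha',\beta')$ of a fixed $O(K^{1/2})$-sparse set $\Sp_1$.

A term $\xi\chi^T$ contributes
\begin{equation}\label{eq:term}
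\sum_{x\in X}\sum_{y\in Y}\bigl(W_x\,\xi(a_1(x))\bigr)\cdot g(x,y)\cdot\bigl(H_y\,\chi(b_1(y))\bigr),
\end{equation}
where
\begin{align*}
X&=a_0^{-1}(\alpha),&Y&=b_0^{-1}(\beta)&&\text{for a dense term,}\\
X&=a^{-1}(\alpha'K+\alpha),&Y&=b^{-1}(\beta'K+\beta)&&\text{for a single-entry term.}
\end{align*}
If $X$ or $Y$ is empty we skip the term. Otherwise we obtain~\eqref{eq:term} from one request with the submatrix $g[X,Y]$ and $O(|X|+|Y|)$ further operations. These submatrices do not depend on the kernel. Each pattern has $K^{O(1)}$ of them, and we compute them during preprocessing.

Consider one query. A column $x$ determines $\alpha$ and $\alpha'$. There are $O(K^\gamma)$ choices of $\beta$ with $(\alpha,\beta)\in\Sp_0$, and $O(K^{1/2})$ choices of $\beta'$ with $(\alpha',\beta')\in\Sp_1$. Since $\lambda_1\le1/2$, the number of terms with $x\in X$ is
\[
O\bigl(K^\gamma(K^{1-\lambda_1}+K^{1/2})\bigr)~=~O(K^{1-\lambda_1/2}).
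\]
The same holds for each row $y$, so the sum of $|X|+|Y|$ over all terms is $O(K^{3-\lambda_1/2})$. The number of terms, including those skipped, is $O(K^{1+\gamma}\cdot K^{3/2})$, which is within the same bound. We answer the requests of all the queries together using Lemma~\ref{le:requests}, with $s=2K^2$ and parameter $\theta/2$.
\end{proof}

For the low-rank part we make requests whose matrices depend only on the kernel. This is where the geometric structure of $g$ is used.

\begin{lemma}\label{le:lowrank}
For each fixed $\theta>0$, the low-rank parts of all the queries can be computed in $O(TK^{3-\lambda_0/5+\theta})+NK^{O(1)}$ time.
\end{lemma}
\begin{proof}
Set $r=\lceil K^{\lambda_0/5}\rceil$. By Lemma~\ref{le:partition}, each pattern can be partitioned into $O(K^2/r^2)$ blocks with at most $rK$ columns, $rK$ rows and $r^2$ interior points. Fix one such block $B=I\times J$. By~\eqref{eq:split}, on $B$ we have
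\[
g(x,y)~=~g'(x)\,g''(y)\,g_B(x,y),
\]
where the factors are the products of the weights over $\Up_B(x)$, $\Rt_B(y)$ and $\In_B(x,y)$.

Consecutive labels differ by at most $1$, so $a$ maps intervals onto intervals. In particular, $a_1(I)$ is an interval of at most $r+1$ integers. Cut $I$ at the interior points of $B$, and split each resulting interval according to the value of $a_1$. This partitions $I$ into $O(r^3)$ \emph{classes}. For each class $X$, the value $a_1(X)$ is well defined, and $a_0(X)$ is an interval of at most $|X|$ integers. We partition $J$ into classes in the same way. For any two classes $X\subseteq I$ and $Y\subseteq J$, the factor $g_B$ has a constant value $g_B(X,Y)$ on $X\times Y$. Everything so far depends only on the pattern and is computed during preprocessing.

Given a query, we form for all classes the vectors
\[
\mathbf w_X=\sum_{x\in X}W_x\,g'(x)\,\mathbf e_{a_0(x)},\qquad
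\mathbf h_Y=\sum_{y\in Y}H_y\,g''(y)\,\mathbf e_{b_0(y)},
\]
where $\mathbf e_0,\dots,\mathbf e_{K-1}$ are the unit vectors. We store only the entries in $a_0(X)$ and $b_0(Y)$, respectively, so this takes $O(rK)$ time. The block contributes
\begin{equation}\label{eq:block}
\sum_{X,Y}g_B(X,Y)\cdot(\Phi_c\mathbf w_X)^T(\Psi_c\mathbf h_Y),\qquad\text{where }c=a_1(X)+b_1(Y).
\end{equation}

For a fixed $X$, we need $\Phi_c\mathbf w_X$ for all $c$ in the interval $a_1(X)+b_1(J)$. We obtain these vectors from a single request. Its matrix is formed by stacking the matrices $\Phi_c$ for those $c$ and keeping the columns in $a_0(X)$. The request has size at most $(r+1)\rho+|X|$. Its matrix is determined by the kernel and two intervals, so each kernel gives rise to $O(K^4)$ possible matrices, which we compute during preprocessing. The vectors $\Psi_c\mathbf h_Y$ are treated in the same way.

The requests of the block have total size $O(r^4\rho+rK)$. Once they are answered, evaluating~\eqref{eq:block} takes $O(r^6\rho)$ time. Over all the blocks of one query, both the size of the requests and the remaining work are
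\[
O\Bigl(\frac{K^2}{r^2}\,(rK+r^6\rho)\Bigr)~=~O\Bigl(\frac{K^3}{r}+r^4K^{3-\lambda_0}\Bigr)~=~O(K^{3-\lambda_0/5}).
\]
Again we answer the requests of all the queries together using Lemma~\ref{le:requests}, with $s=O(K^2)$ and parameter $\theta/2$.
\end{proof}

Set $\eta=\frac12\min\{\lambda_1/2,\lambda_0/5\}$. Taking $\theta=\eta$ in both lemmas gives the following.

\begin{lemma}\label{le:batch}
There are absolute constants $\eta\in(0,1)$ and $\kappa\ge2$ such that $T$ queries on $N$ patterns and kernels can be answered in $O(TK^{3-\eta}+NK^\kappa)$ time.
\end{lemma}

\subsection{General point sets}
\label{sec:general}

It remains to break $Z$ into queries that use few patterns and kernels.

\begin{lemma}\label{le:main}
There is an absolute constant $\delta\in(0,1/2)$ such that, for each standard grid with $n$ signed points, a program for $Z$ can be constructed in $O(n^{3/2-\delta})$ time.
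\end{lemma}
\begin{proof}
With $\eta$ and $\kappa$ from Lemma~\ref{le:batch}, set
\[
K=\lceil n^{1/(2\kappa+2)}\rceil,\qquad m=\lceil\sqrt n/K^3\rceil,\qquad\ell=K^2m .
\]
Since $K^3=O(\sqrt n)$, we have $\ell=\Theta(\sqrt n/K)$. By Lemma~\ref{le:partition} we partition the grid into $O(n/K^2)$ blocks, each with at most $K^2\ell$ columns, $K^2\ell$ rows and $K^2$ interior points. For a set $A$ of points we write $s(A)=\sum_{p\in A}s_p$ and $\mu(A)=\prod_{p\in A}\mu_p$. We also set $f_k=0$ for $|k|>n$.

\medskip\noindent\emph{Slabs and labels.}
Fix a block $B=I\times J$, and define $\alpha(i)=s(\Up_B(i))$ and $\beta(j)=s(\Rt_B(j))$. Because the grid is standard, these functions change by at most $1$ between consecutive indices. Split $I$ after every $\ell$-th column, and also cut it at each interior point of $B$. We get slabs $I_1,\dots,I_{n_1}$, from left to right, where $n_1\le2K^2$ and each slab has at most $\ell$ columns. Define
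\[
\bar a(x)~=~\Bigl\lfloor\frac1\ell\min_{i\in I_x}\alpha(i)\Bigr\rfloor .
\]
The minima of $\alpha$ over consecutive slabs differ by at most $\ell$, so $|\bar a(x+1)-\bar a(x)|\le1$. Thus $a(x)=\bar a(x)-\min\bar a$ is a valid labeling for a pattern. For $i\in I_x$ we have $0\le\alpha(i)-\bar a(x)\ell<2\ell$, and so we can write
\[
\alpha(i)~=~\bar a(x)\,\ell+\alpha_1(i)K^2+\alpha_0(i),\qquad\alpha_1(i)\in\rg{2m},\quad\alpha_0(i)\in\rg{K^2}.
\]
For the rows we define $J_1,\dots,J_{n_2}$, $\bar b$, $b$, $\beta_1$ and $\beta_0$ in the same way. The \emph{offset} of $B$ is the integer $e_B=\min\bar a+\min\bar b$. It satisfies $|e_B|=O(n/\ell)$.

For each interior point $p$, let $I_{x_p}$ be the slab that ends with column $i_p$, and let $J_{y_p}$ be the slab that ends with row $j_p$. For $(i,j)\in I_x\times J_y$, we have $p\in\In_B(i,j)$ exactly when $x_p\ge x$ and $y_p\ge y$.

\medskip\noindent\emph{Polynomials.}
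Using two auxiliary variables $t$ and $u$, define
\begin{align*}
W_x(t,u)~&=~\sum_{i\in I_x}w_i\,\mu(\Up_B(i))\,t^{\alpha_0(i)}u^{\alpha_1(i)},\\
H_y(t,u)~&=~\sum_{j\in J_y}h_j\,\mu(\Rt_B(j))\,t^{\beta_0(j)}u^{\beta_1(j)},\\
g_{x,y}(t)~&=~\prod_{p\text{ interior to }B,~x_p\ge x,~y_p\ge y}\mu_p\,t^{s_p}.
\end{align*}
Each product $W_xH_yg_{x,y}$ lies in the span $\mathcal L$ of the monomials $t^ku^{k'}$ with $-K^2\le k<3K^2$ and $0\le k'<4m$. For each integer $c$, let $\Lambda_c$ be the linear map on $\mathcal L$ given by
\[
\Lambda_c(t^ku^{k'})~=~f_{c\ell+k'K^2+k}.
\]
This map does not depend on $B$. By~\eqref{eq:split}, a cell $(i,j)\in I_x\times J_y$ has depth
\[
\bigl(e_B+a(x)+b(y)\bigr)\ell+\bigl(\alpha_1(i)+\beta_1(j)\bigr)K^2+\bigl(\alpha_0(i)+\beta_0(j)+s(\In_B(i,j))\bigr).
\]
Therefore the cells of $B$ contribute to $Z$ exactly
\[
Z_B~=~\sum_{x,y}\Lambda_{e_B+a(x)+b(y)}\bigl(W_xH_yg_{x,y}\bigr).
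\]

\medskip\noindent\emph{Interpolation.}
An element of $\mathcal L$ is determined by its values on the set $\Omega=[4K^2]\times[4m]$, which has $16\ell$ elements. For $z\in\Omega$, let $L_z\in\mathcal L$ take the value $1$ at $z$ and $0$ on the rest of $\Omega$, and set $F_z(c)=\Lambda_c(L_z)$. Then $\Lambda_c(G)=\sum_{z\in\Omega}G(z)F_z(c)$ for each $G\in\mathcal L$, and hence
\[
Z_B~=~\sum_{z=(t,u)\in\Omega}~\sum_{x,y}W_x(z)\,H_y(z)\,g_{x,y}(t)\,F_z\bigl(e_B+a(x)+b(y)\bigr).
\]
For each $B$ and $z$, the inner sum is a query.
\begin{itemize}
\item Its pattern has labels $a$ and $b$, and has the interior points of $B$ at positions $(x_p,y_p)$ with weights $\mu_pt^{s_p}$. It depends only on $B$ and $t$. Thus there are $O(n/K^2)\cdot4K^2=O(n)$ patterns.
\item Its kernel is $F_z(e_B),\dots,F_z(e_B+4K^2-1)$. It depends only on $e_B$ and $z$. Thus there are $O(n/\ell)\cdot16\ell=O(n)$ kernels.
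\end{itemize}
The number of queries is $O(n/K^2)\cdot16\ell=O(n^{3/2}/K^3)$.

\medskip\noindent\emph{Running time.}
We first bound the time to set up the queries. Over all blocks there are $O(n\ell)$ sets $\Up_B(i)$ and $\Rt_B(j)$. Each is the set of points in an orthogonal range, so a range tree~\cite[Chapter 5]{BCKO} gives all the values $s(\cdot)$ and $\mu(\cdot)$, without divisions, in $\tilde O(n\ell)$ time. There are $O(n)$ polynomials $W_x$ and $H_y$ in total. Each is evaluated on $\Omega$ in $\tilde O(\ell)$ time by fast multipoint evaluation, one variable at a time.

Each $L_z$ is, up to a constant multiple of $t^{-K^2}$, a product of two univariate Lagrange polynomials, so all their coefficients are found in $O(\ell^2)$ time. Since $K^2=O(n/\ell)$, we need $F_z(c)$ for $O(n/\ell)$ values of $c$. Computing each $F_z(c)$ from its definition takes $O(\ell)$ time, which is $O(n\ell)$ in total. Listing the patterns and kernels takes $O(nK^2)$ time.

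Finally we answer the queries with Lemma~\ref{le:batch} and add up the answers. The total time is
\[
\tilde O(n\ell)+O\Bigl(\frac{n^{3/2}}{K^3}\cdot K^{3-\eta}+nK^\kappa\Bigr).
\]
Both $n\ell$ and $nK^\kappa$ are $O(n^{3/2}/K)$, and $\eta<1$. Hence the total is $O(n^{3/2}/K^\eta)$, and we can take $\delta=\eta/(2\kappa+2)$.
\end{proof}

\begin{theorem}\label{thm:ar}
There is an absolute constant $\delta>0$ such that, for any $n$ points in the plane, $O(n^{3/2-\delta})$ time suffices to find exactly all the Shapley values of the \AAR{} game.
\end{theorem}
\begin{proof}
By~\eqref{eq:ar} we need the quadrant sums of four reflected copies of $P$. They are given by Lemmas~\ref{le:derivatives} and~\ref{le:main}.
\end{proof}

Differentiating with respect to the variables $f_k$ solves a different problem.

\begin{theorem}\label{thm:depth}
The depth distribution of $n$ axis-parallel rectangles in the plane can be computed in $O(n^{3/2-\delta})$ time.
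\end{theorem}
\begin{proof}
Take the grid of the $4n$ corners, counted with multiplicity. Give sign $1$ to the top right and bottom left corners and sign $-1$ to the others. The depth of a cell of positive area is then the number of rectangles that cover it. Choose $w_i$ and $h_j$ as in Lemma~\ref{le:derivatives}, for a box containing all the rectangles, and set all $\mu_p=1$. For $k\ge1$, the area covered exactly $k$ times is $\partial Z/\partial f_k$. Now use Lemmas~\ref{le:main} and~\ref{le:BS}.
\end{proof}

\section{Area of the bounding box}
\label{sec:bb}

We reduce the two remaining games to quadrant sums by inclusion-exclusion, in the spirit of~\cite{CC}. We state the reduction for all three games, since it is used again in Section~\ref{sec:approx}.

Let $v$ be one of $\V{ar}$, $\V{bb}$ and $\V{abb}$. For generic $q$, the \DEF{local game} $v_q$ has $v_q(Q)=1$ if $q$ lies in the shape whose area is $v(Q)$, and $v_q(Q)=0$ otherwise. Thus $v=\int v_q\,dq$, where the integral is over the four base boxes.

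\begin{lemma}\label{le:local}
For each of the three games and each base box $\Gamma$ there is an identity
\[
v_q~=~\sum_k\pm u_{A_k(q)}\qquad\text{for all generic }q\in\Gamma
\]
with at most nine terms. Each $A_k(q)$ is $P$, a halfplane set, a quadrant set, or the complement of a quadrant set. The signs and the types of the sets do not depend on $q$.
\end{lemma}
\begin{proof}
By symmetry, let $\Gamma$ be in the positive quadrant. We drop the argument $q$ and use the identity $u_Au_{A'}=u_A+u_{A'}-u_{A\cup A'}$. For $\V{ar}$ we have $v_q=u_{\NE}$. For $\V{abb}$ we have
\[
v_q~=~u_{\mathrm N}u_{\mathrm E}~=~u_{\mathrm N}+u_{\mathrm E}-u_{P\setminus\SW}.
\]
For $\V{bb}$ we have
\begin{align*}
v_q~&=~u_{\mathrm N}u_{\mathrm S}u_{\mathrm E}u_{\mathrm W}~=~(u_{\mathrm N}+u_{\mathrm S}-u_P)(u_{\mathrm E}+u_{\mathrm W}-u_P)\\
&=~u_{\mathrm N}+u_{\mathrm S}+u_{\mathrm E}+u_{\mathrm W}-u_{P\setminus\NE}-u_{P\setminus\NW}-u_{P\setminus\SE}-u_{P\setminus\SW}+u_P.\qedhere
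\end{align*}
\end{proof}

For a function $f\colon\{0,\dots,n\}\to\RR$, we use these identities to define
\[
\psi_f(p,q)=\sum_k\pm\one[p\in A_k(q)]\,f(|A_k(q)|),\qquad\phi_f(p)=\int\psi_f(p,q)\,dq .
\]
By~\eqref{eq:hit}, the function $f^*$ of~\eqref{eq:ar} gives $\psi_{f^*}(p,q)=\phi(p,v_q)$ and $\phi_{f^*}(p)=\phi(p,v)$.

\begin{lemma}\label{le:reduction}
Finding $\phi_f(p)$ for all $p\in P$ reduces in $O(n\log n)$ time to $O(1)$ computations of quadrant sums. Each of them is for a reflected copy of $P$, and for the function $f$ or the function $\bar f(k)=f(n-k)$.
\end{lemma}
\begin{proof}
We treat each base box $\Gamma$ and each term $A_k$ separately. The term $P$ contributes $f(n)\area(\Gamma)$ to every point. A halfplane set is constant on each strip between consecutive coordinates of $P$, so its contributions are prefix or suffix sums over the strips. After a reflection, the remaining terms are $\NE(q)$ and $P\setminus\NE(q)$. The former contributes $\sigma_p(\Gamma,f)$ and the latter contributes $\sigma(\Gamma,\bar f)-\sigma_p(\Gamma,\bar f)$.
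\end{proof}

Taking $f=f^*$ and using Lemmas~\ref{le:derivatives} and~\ref{le:main}, we obtain the following.

\begin{theorem}\label{thm:bb}
There is an absolute constant $\delta>0$ such that, for any $n$ points in the plane, $O(n^{3/2-\delta})$ time suffices to find exactly all the Shapley values of the \ABB{} and \AABB{} games.
\end{theorem}

\section{Approximation in near-linear time}
\label{sec:approx}

Quadrant sums are much easier when $f$ is an exponential function, and $1/k$ is close to a short sum of exponentials. We prove these two facts and then show that the cancellations in Lemma~\ref{le:local} do not spoil the relative error. Assume $n\ge2$.

\begin{lemma}\label{le:exp}
If $f(k)=\tau^k$ for a real number $\tau$, then the quadrant sums can be found in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:derivatives} we need a program for $\sum_{i,j}w_ih_j\prod_{p\in\NE(i,j)}\tau\mu_p$. Sweep the columns $i=n,\dots,1$. For the point $p$ in row $j$, set $z_j=\tau\mu_p$ if $i_p\ge i$, and $z_j=1$ otherwise. Keep a balanced binary tree over the rows, where the node of an interval $J$ stores
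\[
\pi_J=\prod_{j\in J}z_j,\qquad\Sigma_J=\sum_{j\in J}h_j\prod_{j'\in J,~j'\ge j}z_{j'} .
\]
If $J'$ and $J''$ are the lower and upper children of $J$, then $\pi_J=\pi_{J'}\pi_{J''}$ and $\Sigma_J=\Sigma_{J'}\pi_{J''}+\Sigma_{J''}$. Each step of the sweep changes one $z_j$, and so takes $O(\log n)$ operations. Column $i$ contributes $w_i\Sigma_{[n]}$.
\end{proof}

\begin{lemma}\label{le:quadrature}
For each $M\in[n]$ we can find, in $O(M^2+M\log n)$ time, $O(M\log n)$ nodes $t_r\in(0,1)$ and coefficients $c_r$ such that $f(k)=\sum_rc_rt_r^{k-1}$ satisfies $|f(k)-1/k|\le2^{-M}$ for all $k\in[n]$. If $M=n$, the error is zero.
\end{lemma}
\begin{proof}
We have $1/k=\int_0^1G_k(s)\,ds$, where $G_k(s)=(1-s)^{k-1}$. Split $[0,1]$ into $[0,1/(2n)]$ and $O(\log n)$ intervals of the form $[s_0,\min\{1,3s_0/2\}]$. On each interval, replace $G_k$ by its interpolating polynomial at $M$ equally spaced interior points, and integrate. This gives a formula of the stated shape whose nodes and coefficients do not depend on $k$. Up to scaling, the coefficients are the same on all intervals. They are the integrals of $M$ Lagrange polynomials and are found in $O(M^2)$ time.

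If $k\le M$, the interpolation is exact. Otherwise, on an interval of length $L$, its pointwise error is at most $L^M\max|G_k^{(M)}|/M!$. Moreover,
\[
\frac{|G_k^{(M)}(s)|}{M!}~=~\binom{k-1}{M}(1-s)^{k-1-M}~\le~\min\{n^M,s^{-M}\},
\]
where the second bound holds because a binomial probability is at most $1$. We use the bound $n^M$ on the first interval and the bound $s_0^{-M}$ on the others. In both cases the pointwise error is at most $2^{-M}$.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $v$ be one of $\V{ar}$, $\V{bb}$ and $\V{abb}$, and let $\eps\in(0,1)$. In $O(n\log^2n\log(n/\eps))$ time we can find numbers $\tilde\phi(p)$ such that $|\tilde\phi(p)-\phi(p,v)|\le\eps\,\phi(p,v)$ for every $p\in P$.
\end{theorem}
\begin{proof}
Take $f$ from Lemma~\ref{le:quadrature} with $M=\min\{n,\lceil\log_2(9n^2/\eps)\rceil\}$, and return $\tilde\phi(p)=\phi_f(p)$. Since $\phi_f$ is linear in $f$, we can treat each node $t=t_r$ separately. Both $t^{k-1}$ and $t^{n-k-1}$ are constant multiples of exponentials in $k$. By Lemmas~\ref{le:reduction} and~\ref{le:exp}, each node takes $O(n\log n)$ time, which gives the running time.

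If $M=n$ the result is exact. Otherwise it is enough to show that, for each $p\in P$ and each generic $q$ in a base box,
\begin{equation}\label{eq:relative}
|\psi_f(p,q)-\phi(p,v_q)|~\le~\eps\,\phi(p,v_q).
\end{equation}

Suppose first that adding $p$ never changes the value of $v_q$. Let $Q_t$ be the random subset of $P\setminus\{p\}$ that omits each point independently with probability $t$. For each $A\subseteq P$ we have $\EE[u_A(Q_t\cup\{p\})-u_A(Q_t)]=\one[p\in A]\,t^{|A|-1}$. Hence
\[
\psi_f(p,q)~=~\sum_rc_r\,\EE\bigl[v_q(Q_{t_r}\cup\{p\})-v_q(Q_{t_r})\bigr]~=~0~=~\phi(p,v_q).
\]

In the other case, since $v_q$ is monotone, $p$ belongs to a minimal set $Q$ with $v_q(Q)=1$. Such a set has at most two points. This is immediate for $\V{ar}$ and $\V{abb}$. For $\V{bb}$, a set that meets all four halfplane sets of $q$ meets two opposite quadrant sets, and two points from those suffice. With probability at least $1/n^2$, a random order starts with $Q$ and has $p$ last among $Q$. Thus $\phi(p,v_q)\ge1/n^2$. On the other hand, the left side of~\eqref{eq:relative} is at most $9\cdot2^{-M}\le\eps/n^2$.
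\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have shown that the exact Shapley values of the axis-parallel games can be computed with an exponent below $3/2$, and that polynomially small relative error takes only near-linear time.

The exact algorithm is far from practical. The constant $\delta$ suffers from two nested uses of Lemma~\ref{le:DL} and from the slow convergence of $\omega(1,1,k)-k$. Is there an algorithm with a substantial saving in the exponent? Our method works for every function $f$, and at that level of generality it is tied to matrix multiplication by the reduction of~\cite{BPR}. We do not know a similar reduction for the particular function $1/k$, so exact Shapley values in near-linear time remain a possibility.

It would also be interesting to know whether these techniques extend to boxes in higher dimensions, and whether the quadratic bound of Cabello and Chan for the convex hull can be improved.

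\end{document}
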